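# A short proof of the Bisterzo–Siclari spectral stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo and Siclari expanded a simple eigenvalue of a family of self-adjoint operators in terms of a variational corrector, and estimated the eigenfunction in the $L^2$ and energy norms. We derive their theorem from one scalar identity and Bessel's inequality. The proof needs no resolvent, no lemma on small eigenvalues and no preliminary rate of convergence, and it gives sharp constants. We also show that the last estimate of the theorem requires a coercivity condition that the original proof uses tacitly.

## 1. The theorem

We use the setting of [BS]. All numbering and all comments on wording refer to its arXiv version.

Let $(X,m)$ be a measure space. For $\varepsilon\in[0,1]$ let $(Y_\varepsilon,m_\varepsilon)$ be a measure space with $Y_\varepsilon\subseteq X$ and $(Y_0,m_0)=(X,m)$. Let $H_\varepsilon$ be a non-negative self-adjoint operator on the real space $L^2(Y_\varepsilon,m_\varepsilon)$, with closed form $(\mathcal E^{(\varepsilon)},\mathcal F_\varepsilon)$. Let $Z_\varepsilon\subseteq\mathcal F_\varepsilon$ be a subspace that is closed in the form norm.

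We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(Y_\varepsilon,m_\varepsilon)$. We also write $\mathcal E=\mathcal E^{(\varepsilon)}$ and $\mathcal E(u)=\mathcal E(u,u)$. The hypotheses are as follows.

**(A1)** The restriction of $\mathcal E$ to $Z_\varepsilon$ has discrete spectrum $\lambda_{\varepsilon,1}\le\lambda_{\varepsilon,2}\le\cdots\to\infty$. Thus the $L^2$-closure of $Z_\varepsilon$ has an orthonormal basis of vectors $e_k=e_{\varepsilon,k}\in Z_\varepsilon$ with
$$\mathcal E(e_k,w)=\lambda_{\varepsilon,k}(e_k,w)\qquad(w\in Z_\varepsilon).$$

**(A2)** $\lambda_{\varepsilon,k}\to\lambda_{0,k}$ as $\varepsilon\to0$, for every $k$.

**(A3)** $\lambda_{\varepsilon,1}>0$ for every $\varepsilon\in[0,1]$.

Fix a simple eigenvalue $\lambda_0=\lambda_{0,n}$, with eigenfunction $\phi_0$ normalized in $L^2(X,m)$. We also write $\phi_0$ for its restriction to $Y_\varepsilon$.

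**(A4)** $\|\phi_0\|\to1$ as $\varepsilon\to0$.

**(A5)** Restriction to $Y_\varepsilon$ maps $\mathcal F_0$ into $\mathcal F_\varepsilon$.

**(A6)** There is $L_\varepsilon\in\mathcal F_\varepsilon^*$ such that $\mathcal E(\phi_0,w)=\lambda_0(\phi_0,w)+L_\varepsilon(w)$ for all $w\in Z_\varepsilon$.

The *corrector* $V=V_\varepsilon$ is the unique minimizer of $J(u)=\frac12\mathcal E(u)-L_\varepsilon(u)$ on $\phi_0+Z_\varepsilon$ (see §3.1).

**(A7)** $\delta:=\|V\|\to0$ as $\varepsilon\to0$.

Put $\lambda_\varepsilon=\lambda_{\varepsilon,n}$ and $\Pi u=(u,e_n)e_n$.

**Theorem** ([BS, Theorem 3.1]). *Assume (A1)–(A7). Then, as $\varepsilon\to0$,*
$$\lambda_\varepsilon-\lambda_0=\frac{\lambda_0(\phi_0,V)+O(\delta^2)}{\|\phi_0\|^2+O(\delta)},\tag{1}$$
$$\mathcal E\big(\phi_0-V-\Pi(\phi_0-V)\big)=O(\delta^2),\tag{2}$$
$$\|\phi_0-\Pi(\phi_0-V)\|=O(\delta),\tag{3}$$
$$\mathcal E\big(\phi_0-\Pi(\phi_0-V)\big)=\mathcal E(V)+O\big(\delta\,\mathcal E(V)^{1/2}+\delta^2\big).\tag{4}$$
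*If the correctors satisfy the Poincaré bound*
$$\|V\|^2=O(\mathcal E(V)),\tag{P}$$
*then (4) takes the form*
$$\mathcal E\big(\phi_0-\Pi(\phi_0-V)\big)=\mathcal E(V)+O\big(\delta\,\mathcal E(V)^{1/2}\big)=O(\mathcal E(V)).\tag{5}$$

The statement printed in [BS] consists of (1), (2), (3) and (5), for "positive" operators $H_\varepsilon$, and does not mention (P). Its proof uses (P) in Step 3, where a Poincaré inequality is applied to $V$.

If "positive" is read as $H_\varepsilon\ge c>0$ uniformly in $\varepsilon$, then (P) is automatic and we obtain the printed statement verbatim. Condition (P) also holds in every application in [BS]. If each $H_\varepsilon$ is only assumed positive separately, then (5) can fail, and (4) is the correct replacement. Section 4 proves these assertions.

## 2. Earlier proofs, and what is new

Expansions of this type go back to work on small Dirichlet holes, such as that of Courtois [C]. We know of two routes to the theorem.

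**The spectral-distance route.** The proof in [BS] follows Abatangelo, Felli, Hillairet and Léna [AFHL, Appendix A]. It regards the inverse $R_\varepsilon$ of the restricted operator as an operator on the energy space. A first application of the spectral theorem gives $|\lambda_\varepsilon-\lambda_0|=O(\delta)$. A second application, to the restriction of $R_\varepsilon$ to $e_n^\perp$, uses this rate to give (2). Two further steps give the remaining assertions.

**The lemma on small eigenvalues.** This lemma is due to Colin de Verdière [CdV] and was refined in [C] and [ALM, Proposition B.1]. Felli, Liverani and Ognibene [FLO, Lemma 7.1] give a short version for simple eigenvalues. By [BS, Remark 3.2], this route yields (1), (3) and an $L^2$ version of (2), while the energy estimate (2) needs additional work.

Recently, Bisterzo, Ognibene, Roychowdhury and Siclari [BORS] extended the eigenvalue expansion to multiple eigenvalues and varying Hilbert spaces. We do not treat that extension, and our step-by-step comparison is with the two routes above.

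**What is new.** The main contribution is the proof in §3.2, which rests on identity (7). It shortens the earlier arguments in three ways.

1. The gap is measured from the known number $\lambda_0$ rather than from $\lambda_\varepsilon$. This removes the preliminary estimate of $\lambda_\varepsilon-\lambda_0$.
2. The energy estimate follows from the $L^2$ estimate by a single test of the corrector equation. This removes the inverse operator, its restriction, and all spectral theory in the energy space.
3. The expansion (1) is the case $k=n$ of the same identity. No comparison with a Rayleigh quotient is needed, and hence no lemma on small eigenvalues.

We also give a counterexample to (5) without (P), and show that our constants are sharp.

**Credit.** The trial function $\phi_0-V$, and testing its equation against the perturbed eigenfunction, come from [AFHL] and [BS]. For Ritz projections, identity (7) and its summation over $k\ne n$ are a classical device of finite element analysis; see Strang and Fix [SF, §6.3]. The resulting $L^2$ bound is the one-vector case of the Davis–Kahan $\sin\theta$ theorem [DK]. Our observation is that this device gives the whole theorem directly. None of these results is assumed below.

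## 3. Proof

### 3.1. The equation of the corrector

For completeness we first check that $V$ is well defined. The vectors $e_k/\sqrt{\lambda_{\varepsilon,k}}$ are $\mathcal E$-orthonormal, so Bessel's inequality gives
$$\mathcal E(w)\ge\sum_k\lambda_{\varepsilon,k}(w,e_k)^2\ge\lambda_{\varepsilon,1}\|w\|^2\qquad(w\in Z_\varepsilon).$$
Hence $(Z_\varepsilon,\mathcal E)$ is a Hilbert space on which $(\phi_0,\cdot)$ is continuous. By the Riesz representation theorem there is a unique $\psi\in Z_\varepsilon$ with
$$\mathcal E(\psi,w)=\lambda_0(\phi_0,w)\qquad(w\in Z_\varepsilon).\tag{6}$$
For $z\in Z_\varepsilon$, (A6) and (6) give
$$J(\phi_0-z)-J(\phi_0)=\tfrac12\mathcal E(z)-\lambda_0(\phi_0,z)=\tfrac12\mathcal E(z-\psi)-\tfrac12\mathcal E(\psi).$$
So the unique minimizer is $V=\phi_0-\psi$.

### 3.2. Proof of the theorem

Set
$$p=\Pi\psi,\qquad \chi=\psi-p,\qquad r=\phi_0-p=V+\chi .$$
Since $\lambda_0$ is simple and the eigenvalues are ordered, (A2) for the indices adjacent to $n$ gives a constant $g>0$ such that $|\lambda_{\varepsilon,k}-\lambda_0|\ge g$ for all $k\neq n$ and all small $\varepsilon$. Put $\kappa=\lambda_0/g$.

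Take $w=e_k$ in (6) and use $\phi_0=\psi+V$. This gives, for every $k$,
$$\boxed{(\lambda_{\varepsilon,k}-\lambda_0)\,(\psi,e_k)=\lambda_0\,(V,e_k).}\tag{7}$$

**The indices $k\ne n$ give the eigenfunction estimates.** By Parseval's identity for $\psi\in Z_\varepsilon$, then (7), then Bessel's inequality for $V$,
$$\|\chi\|^2=\sum_{k\ne n}(\psi,e_k)^2\le\kappa^2\sum_{k\ne n}(V,e_k)^2\le\kappa^2\delta^2 .$$
Therefore
$$\|\chi\|\le\kappa\delta,\qquad \|r\|\le(1+\kappa)\delta,\tag{8}$$
which proves (3).

We have $(p,\chi)=0$, and so $\mathcal E(p,\chi)=\lambda_\varepsilon(p,\chi)=0$. Taking $w=\chi$ in (6) now gives
$$\mathcal E(\chi)=\mathcal E(\psi,\chi)=\lambda_0(\phi_0,\chi)=\lambda_0(r,\chi)\le\lambda_0\kappa(1+\kappa)\delta^2,\tag{9}$$
which proves (2).

Since $r=V+\chi$, the Cauchy–Schwarz inequality for $\mathcal E$ gives
$$|\mathcal E(r)-\mathcal E(V)|\le2\,\mathcal E(V)^{1/2}\mathcal E(\chi)^{1/2}+\mathcal E(\chi).$$
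With (9) this proves (4). Under (P) we have $\delta=O(\mathcal E(V)^{1/2})$, and (5) follows.

**The index $k=n$ gives the eigenvalue.** Multiply (7) by $(\psi,e_n)$ to get $(\lambda_\varepsilon-\lambda_0)\|p\|^2=\lambda_0(V,p)$. Since $p=\phi_0-r$, this reads
$$(\lambda_\varepsilon-\lambda_0)\,\|\phi_0-r\|^2=\lambda_0(\phi_0,V)-\lambda_0(r,V).\tag{10}$$
By (8), $|(r,V)|\le(1+\kappa)\delta^2$. By (8), (A4) and (A7), $\|\phi_0-r\|^2=\|\phi_0\|^2+O(\delta)$, and this tends to $1$. Dividing gives (1). ∎

The proof is complete. The remaining sections concern only the sharpness of the statement.

## 4. The condition (P)

Condition (P) holds in each of the following cases.

* **$\phi_0\in Z_\varepsilon$ for small $\varepsilon$.** Then $V\in Z_\varepsilon$, so $\mathcal E(V)\ge\lambda_{\varepsilon,1}\delta^2$ by §3.1, and $\lambda_{\varepsilon,1}\to\lambda_{0,1}>0$. This covers [BS, §§4.1, 4.2, 4.4], where $Z_\varepsilon=\mathcal F_\varepsilon$.
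* **$H_\varepsilon\ge c>0$ for small $\varepsilon$, with $c$ independent of $\varepsilon$.** Then $\mathcal E(V)\ge c\delta^2$. This covers [BS, §4.3], where the unrestricted form is fixed and coercive.

In general, however, (A1)–(A3) control $\mathcal E$ only on $Z_\varepsilon$, and $V$ need not lie there.

**Proposition.** *There is a family satisfying (A1)–(A7), in which each $H_\varepsilon$ is positive definite with compact resolvent, for which neither bound in (5) holds.*

*Proof.* Work in $\ell^2$ over $\{1,2,\dots\}$ for all $\varepsilon$, with standard basis $(b_k)$. Let
$$\mathcal E^{(0)}(u)=\sum_k ku_k^2,\qquad \mathcal F_\varepsilon=Z_0=\{u:\mathcal E^{(0)}(u)<\infty\}.$$
Take $n=1$, so that $\lambda_0=1$ and $\phi_0=b_1$. For $\varepsilon>0$ put $N=2+\lceil1/\varepsilon\rceil$ and
$$\mathcal E(u)=u_1^2+2(u_2-u_N)^2+\varepsilon^2u_N^2+\sum_{k\ne1,2,N}ku_k^2,\qquad Z_\varepsilon=\{u\in\mathcal F_\varepsilon:u_N=-\varepsilon u_1\}.$$
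The operator $H_\varepsilon$ is obtained from $H_0$ by replacing a $3\times3$ block with another positive definite block. So it is positive definite with compact resolvent.

The restricted form has the eigenvectors $b_k$, with eigenvalues $k$, for $k\ne1,2,N$. Their orthogonal complement in $Z_\varepsilon$ is the plane of vectors $u=x(b_1-\varepsilon b_N)+yb_2$. On this plane
$$\mathcal E(u)=(1+\varepsilon^4)x^2+2(y+\varepsilon x)^2,\qquad\|u\|^2=(1+\varepsilon^2)x^2+y^2 .$$
The two remaining eigenvalues are therefore positive and tend to $1$ and $2$. Since $N\to\infty$, (A1)–(A3) hold. Conditions (A4) and (A5) are trivial, and (A6) holds with $L_\varepsilon=0$.

The corrector minimizes $\mathcal E(u)$ subject to $u_N=\varepsilon(1-u_1)$. Hence
$$V=\frac{\varepsilon^4b_1+\varepsilon b_2+\varepsilon b_N}{1+\varepsilon^4},\qquad \mathcal E(V)=\frac{\varepsilon^4}{1+\varepsilon^4},\qquad\delta\sim\sqrt2\,\varepsilon .$$
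So (A7) holds, and either bound in (5) would give $\mathcal E(\phi_0-p)=O(\varepsilon^3)$, where $p=\Pi(\phi_0-V)$.

Now test the eigenvalue equation of $p$ with $b_2\in Z_\varepsilon$. This gives $2(p_2-p_N)=\lambda_\varepsilon p_2$, that is,
$$(2-\lambda_\varepsilon)(p_2-p_N)=\lambda_\varepsilon p_N=-\varepsilon\lambda_\varepsilon p_1 .$$
Here $\lambda_\varepsilon\to1$, and $p_1\to1$ by (3). Thus
$$\mathcal E(\phi_0-p)\ge2(p_2-p_N)^2\sim2\varepsilon^2,$$
which is not $O(\varepsilon^3)$. ∎

## 5. Two remarks

**What the proof uses.** Formulas (8)–(10) hold for each fixed $\varepsilon$ at which the gap bound holds. They use no smallness of $V$ and no property of the measures. They therefore hold in any real Hilbert space, with $\phi_0$ replaced by any vector of the form domain and $V=\phi_0-\psi$ defined through (6).

**The constants are sharp.** Fix $\lambda_0,g>0$ and define $H_0b_k=(\lambda_0+(k-1)g)b_k$ on $\ell^2$. Take $n=1$ and $Z_\varepsilon=\mathcal F_\varepsilon$, and define $L_\varepsilon$ by the identity in (A6). Let $H_\varepsilon$ have the same eigenvalues as $H_0$, with the first two eigenvectors rotated in their plane so that
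$$\phi_0=b_1=(\cos\varepsilon)\,e_1+(\sin\varepsilon)\,e_2 .$$
Then (6) gives
$$V=\frac{\sin\varepsilon}{1+\kappa}\,e_2,\qquad\chi=\kappa V,\qquad r=(1+\kappa)V .$$
All hypotheses hold, and (8) and (9) are equalities. Moreover $\lambda_\varepsilon=\lambda_0$, while $(\phi_0,V)=(1+\kappa)\delta^2$. So the remainder $O(\delta^2)$ in (1) cannot be replaced by $o(\delta^2)$.
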